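\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cJ{{\mathcal J}}
\def\bt{{\bar t}}
\def\eps{\epsilon}
\def\supp{\operatorname{supp}}
\def\Op{\operatorname{Op}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\jp#1{\langle #1\rangle}

\title[Sharp $L^p$ smoothing of the Picard series]
{Sharp $L^p$ smoothing properties of the Picard series for
hyperbolic systems with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic systems in $n$ space variables with diagonal principal part
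are considered. The characteristic roots may depend on time and may
cross with contact of order at most $M$. It is shown that for all
$1<p<\infty$ the $l$-th term of the Picard series gains $l/(M+1)$
derivatives in $L^p$ over the Seeger--Sogge--Stein loss
$(n-1)|1/p-1/2|$. The endpoint is included unless $M=1$ and $l\ge2$,
in which case it is false. The order is optimal for every $n$, $M$,
$l$ and $p$. The same estimates are obtained for the remainders of the
series.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed smooth manifold of dimension $n\ge2$ with a fixed
smooth density. Let $P(t)$ be a square matrix of classical
pseudo-differential operators of order one on $X$, smooth in $t\in\R$.
This paper concerns the Cauchy problem
\begin{equation}\label{eq:cp}
 iu'=P(t)u,\quad 0\le t\le T,\qquad u(0)=u_0,
\end{equation}
where $P=A+B$ and $A=\diag(A_1,\dots,A_m)$. Each block $A_j$ has a real
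scalar principal symbol $a_j(t,x,\xi)$, and $B$ is of order zero with
vanishing diagonal blocks. Systems with smoothly diagonalizable
principal part take this form once identical roots are collected into
blocks, possibly on a finite cover of $X$ (see \cite{Roz,KR}). We
assume neither ellipticity nor self-adjointness.

Let $iE'=AE$, $E(0)=I$, and put $Z=-iE^{-1}BE$. The propagator of
\eqref{eq:cp} is the sum of the Picard series
\[
 U(t)=\sum_{l\ge0}U_l(t),\qquad U_l=EQ_l,\qquad
 Q_l(t)=\int_{0\le t_1\le\dots\le t_l\le t}Z(t_l)\cdots Z(t_1)\,
 dt_1\cdots dt_l ,
\]
where $Q_0=I$. If the roots cross, the system does not decouple, and
$U_l$ describes the waves which have changed their root $l$ times. The
strength of these waves depends on the order of contact of the roots.
Let $H_j=\partial_t+\{a_j,\cdot\}$ and let $M\ge1$ be an integer.

\medskip\noindent
{\bf Condition C.} For $j\ne k$, at each point of
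$[0,T]\times(T^*X\setminus0)$ in the microsupport of $B_{jk}$ or of
$B_{kj}$, we have $H_j^\nu(a_j-a_k)\ne0$ for some $0\le\nu\le M$.
\medskip

Imposed at all points, this is the condition of Kamotski and Ruzhansky
\cite{KR}, in the time dependent form of Ruzhansky and Sabitbek
\cite{RS}.

Kumano-go, Taniguchi and Tozaki \cite{KTT} studied such series by means
of multi-phases. Rozenblum \cite{Roz} proved that for $M=1$ the terms
become smoother as $l$ grows. Kamotski and Ruzhansky extended this to
all $M$. By \cite[Theorem 2.1]{KR}, for large $l$ the operator $Q_l$
maps $L^2$ to $H^{N(l)}$, where $N(l)\sim l/(6M+2)$. They deduced that
$U(t)$ loses at most
\[
 \alpha=(n-1)|1/p-1/2|
\]
derivatives in $L^p$, which is the loss found by Seeger, Sogge and
Stein \cite{SSS} for strictly hyperbolic equations. Triangular systems
were treated in \cite{GJR}, and time dependent roots in \cite{RS},
again with a gain $N(l)\to\infty$ in the $L^2$ scale.

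Our purpose is to find the exact gain of each term in each $L^p$. We
show that $Q_l$ and $U_l$ map $L^p_{s+\alpha}$ to $L^p_{s+l/(M+1)}$,
apart from the exceptional case named in the abstract. This does not
follow from the case $p=2$ by embedding theorems, which cost
$n|1/p-1/2|$ derivatives instead of $\alpha$.

The number $1/(M+1)$ is van der Corput's exponent, and it also governs
tangential crossings for semiclassical systems on the line \cite{AFH}.
At a glancing crossing $Q_1$ is related to Fourier integral operators
of order $-1/2$ with folds, and the gain $1/3$ agrees with the loss
$1/6$ of Melrose and Taylor \cite{MT}. For $L^p$ estimates in the
presence of folds see \cite{SS,CC}, and for higher singularities see
the survey \cite{GS}. Under Condition C the crossing set need not be a
manifold, so $Q_l$ need not have a smooth canonical relation at all.

Let us outline the proof. In $L^2$ we estimate a single change of root
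by an induction on two time scales, one for each flow. Scalings in two
parameters are familiar from \cite{PS,TW}, and we combine them with
positive commutators in the manner of Kato \cite{Kato}. The estimate is
iterated in spaces of Bourgain type \cite{Bou}. This loses an
arbitrarily small power of the frequency. We recover the loss by
showing that the worst contribution comes from a single choice of the
times $t_1,\dots,t_l$ for each initial point. To pass to $L^1$, we
localize until the phase is essentially a polynomial. On each line in a
fixed direction the kernel then oscillates a bounded number of times,
and this controls its $L^1$ norm by $L^2$ norms. The idea of bounding
such oscillation by o-minimality is taken from Basu, Guo, Zhang and
Zorin-Kranich \cite{BGZZ}.

We write $\Psi^0$ for pseudo-differential operators of order zero,
$L^p_s$ for Sobolev spaces, and $\|\cdot\|$ for norms in or on $L^2$.
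The large parameter $\lambda$ is a frequency, and \emph{negligible}
means $O(\lambda^{-\infty})$. For $\lambda^{-1/3}\le\ell\le1$, the
class $S(\ell)$ consists of symbols $b(t,x,\xi)$, depending on
$\lambda$ and supported over a fixed compact subset of
$T^*X\setminus0$, with $|\partial^\beta b|\le C_\beta\ell^{-|\beta|}$.
We denote by $\Op(b)$ their quantization with semiclassical parameter
$1/\lambda$, chosen to be self-adjoint for real $b$. We use the
standard calculus of these classes \cite{Zw}. In particular, Egorov's
theorem holds to all orders, and the product formula and the sharp
G\aa rding inequality hold with errors $O(\lambda^{-1}\ell^{-2})$.

\section{Main results}

Given $M,l\ge1$, we call $\sigma\in\R$ \emph{admissible} if
\[
 \sigma\le\frac{l}{M+1},\qquad
 \text{with strict inequality when $M=1$ and $l\ge2$.}
\]

\begin{theorem}\label{th:main}
Assume Condition C. Let $l\ge1$, $1<p<\infty$, $s\in\R$, and let
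$\sigma$ be admissible. Then
\begin{equation}\label{eq:main}
 \sup_{0\le t\le T}\Big(\|Q_l(t)f\|_{L^p_{s+\sigma}}
 +\|U_l(t)f\|_{L^p_{s+\sigma}}\Big)\le C\|f\|_{L^p_{s+\alpha}}.
\end{equation}
\end{theorem}

Individual systems may do better, but in the class defined by
Condition C the range of $\sigma$ is exact.

\begin{theorem}\label{th:sharp}
Let $n\ge2$, $M,l\ge1$ and $1<p<\infty$. There is a time independent,
elliptic, self-adjoint system on the torus $\mathbb T^n$, satisfying
Condition C, for which $U_l(1)$ is bounded from $L^p_{s+\alpha}$ to
$L^p_{s+\sigma}$ only if $\sigma$ is admissible. For $M\ge2$ its roots
satisfy Condition C on the whole of $T^*\mathbb T^n\setminus0$.
\end{theorem}

For solutions we obtain an expansion in $L^p$ whose error has the order
of the first omitted term.

\begin{corollary}\label{cor:rem}
Under the assumptions of Theorem \ref{th:main}, the solution of
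\eqref{eq:cp} satisfies
\[
 \sup_{0\le t\le T}\Big\|u(t)-\sum_{k<l}U_k(t)u_0\Big\|_{L^p_{s+\sigma}}
 \le C\|u_0\|_{L^p_{s+\alpha}}.
\]
\end{corollary}

For instance, if $u_0\in L^p_\alpha$, then $u(t)$ differs from the
decoupled wave $E(t)u_0\in L^p$ by an element of $L^p_{1/(M+1)}$.

\medskip\noindent
{\bf Example.} As in \cite{GJR,RS}, let the principal part of $P$ be
upper triangular with real diagonal entries, and let $P_{jk}$ have
order $k-j$ for $j>k$. Conjugation by $\diag(\jp D,\jp D^2,\dots)$
gives all off-diagonal entries order at most zero. Hence, under
Condition C, the results above hold for such systems, with the Sobolev
index of the $j$-th component increased by $j$.

\section{Regularity in $L^p$}

In this section we derive Theorem \ref{th:main} from a localized $L^2$
estimate, Proposition \ref{pr:l2}. We fix $l$ and an admissible
$\sigma$, and we may assume that $P(t)=0$ for large $|t|$.

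Let $A_j^0$ be a scalar self-adjoint operator with principal symbol
$a_j$, and let $E_j(t,s)$ be its unitary propagator. The $j$-th block
of $E(t)$ is the product of $E_j(t,0)$ and a smooth invertible family
of matrices with entries in $\Psi^0$. An entry of $Q_l$ or $U_l$ is a
sum over sequences of $l+1$ blocks in which neighbours differ. Fix one
sequence and renumber its roots as $a_0,\dots,a_l$. By Egorov's theorem
its contribution has the form
\begin{equation}\label{eq:Q}
 Q_\Delta=\int_\Delta\cU(\bt)C(\bt)\,d\bt,\qquad
 \cU(\bt)=E_l(t_{l+1},t_l)\cdots E_1(t_2,t_1)E_0(t_1,t_0).
\end{equation}
Here $\bt=(t_1,\dots,t_l)$, the family $C(\bt)\in\Psi^0$ is smooth, and
$\Delta\subset[0,T]^l$ is a \emph{cell}, by which we mean the
intersection of a product of intervals with $\{t_1\le\dots\le t_l\}$.
All estimates will be uniform in $\Delta$ and in
$t_0,t_{l+1}\in[0,T]$.

For $\rho=\rho_0\in T^*X\setminus0$, let $\rho_{k+1}$ be obtained from
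$\rho_k$ by following $H_k$ from time $t_k$ to time $t_{k+1}$. We call
the points $(t_k,\rho_k)$, $1\le k\le l$, \emph{vertices}. The two
\emph{orders} of the $k$-th vertex are the orders of vanishing of
$w_k=a_k-a_{k-1}$ there, along $H_{k-1}$ and along $H_k$. By Condition
C, all $2l$ orders are at most $M$ on the microsupport of $C$.

We prove that every operator \eqref{eq:Q} with this property maps
$L^p_{s+\alpha}$ to $L^p_{s+\sigma}$. This class is stable under
conjugation by powers of $\jp D$ and, after reversing time, under
adjoints. So it suffices to treat $1<p\le2$ and $s=-\sigma$. By a
partition of unity we may work near one point $(\bt^0,\rho^0)$ of the
microsupport, with $t_0,t_{l+1}$ in small intervals. Thus $\Delta$ lies
in a small box $\cJ$ about $\bt^0$, and $C$ is microsupported well
inside $\cJ\times\Gamma$, where $\Gamma$ is a small cone about
$\rho^0$.

We speak of the \emph{critical case} if all $2l$ orders at
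$(\bt^0,\rho^0)$ equal $M$. In that case put
\[
 g_k^-=H_{k-1}^{M-1}w_k,\qquad g_k^+=H_k^{M-1}w_k .
\]
For fixed $\rho$, the function $g_k^-(t_k,\rho_k)$ depends only on
$t_1,\dots,t_k$, and its $t_k$-derivative is not zero. For fixed
$\rho_{l+1}$, the function $g_k^+(t_k,\rho_k)$ depends only on
$t_k,\dots,t_l$, and its $t_k$-derivative is not zero either. The
implicit function theorem gives smooth maps $\theta^\pm$ into $\R^l$,
homogeneous of degree zero, such that for covectors of size about one
\begin{equation}\label{eq:theta}
 \max_k|g_k^-(t_k,\rho_k)|\sim|\bt-\theta^-(\rho)|,\qquad
 \max_k|g_k^+(t_k,\rho_k)|\sim|\bt-\theta^+(\rho_{l+1})|.
\end{equation}

\begin{prop}\label{pr:l2}
There is $0<\kappa\le1/6$ with the following property. For any smooth
family $C(\bt)\in\Psi^0$, any cell $\Delta\subset\cJ$ and any
$c(x,\xi)\in S(\lambda^{-1/3})$ supported in $\Gamma$,
\[
 \|Q_\Delta\Op(c)\|\lesssim\lambda^{-\sigma}.
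\]
The bound improves to $\lambda^{-\sigma-\kappa}$ in the non-critical
case. It does so in the critical case too if
$\dist(\Delta,\theta^-(\supp c))\ge\lambda^{-\kappa}$.
\end{prop}

This is proved in Section \ref{sec:l2}. Since $\cU(\bt)$ changes
frequencies only by bounded factors, summation over dyadic $\lambda$
shows that $Q_\Delta\jp D^\sigma$ is bounded on $L^2$.

We turn to $L^1$. In suitable local coordinates the canonical
transformation $\rho\mapsto\rho_{l+1}$ has the form
$(y,S_y)\mapsto(S_\xi,\xi)$, where $S(\bt,y,\xi)$ is homogeneous of
degree one in $\xi$ and $\det S_{y\xi}\ne0$
\cite[Proposition 25.3.3]{Hor}. Up to a smoothing operator we may then
regard $Q_\Delta$ as the operator on $\R^n$ given by
\begin{equation}\label{eq:fio}
 \widehat{Q_\Delta f}(\xi)=\int_\Delta\int
 e^{-iS(\bt,y,\xi)}a(\bt,y,\xi)f(y)\,dy\,d\bt .
\end{equation}
The amplitude $a$ has order zero and small conic support, on which we
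may write $\xi=\tau(\omega,1)$ with $\tau\ge1$ and
$\omega\in\R^{n-1}$ small.

A \emph{$(\lambda,\delta)$-multiplier} with direction $e$ is a function
$q$ supported where $|\xi|\sim\lambda$ and
$|\xi/|\xi|-e|\lesssim\delta$, with
$|\partial^\beta(e\cdot\partial)^kq|\lesssim
(\lambda\delta)^{-|\beta|}\lambda^{-k}$ for all $\beta,k$. Its inverse
Fourier transform satisfies, for all $N$,
\begin{equation}\label{eq:plate}
 |\check q(x)|\lesssim\lambda^n\delta^{n-1}
 (1+\lambda|e\cdot x|+\lambda\delta|x|)^{-N}.
\end{equation}

\begin{lemma}\label{l:l1}
Let $\delta=\lambda^{-\kappa/(2l)}$ and let $q$ be a
$(\lambda,\delta)$-multiplier. Then
\[
 \|Q_\Delta q(D)\|_{L^1\to L^1}\lesssim
 \lambda^{(n-1)/2-\sigma}\delta^{n-1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removal of the amplitude.} We fix $y$ and estimate the
$L^1$ norm of $Q_\Delta\check q(\cdot-y)$. Since
$\lambda\delta\ge\lambda^{3/4}$, the usual expansion for a multiplier
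acting on $e^{-iS}a$ applies. Up to a negligible Schwartz function, the
Fourier transform of $Q_\Delta\check q(\cdot-y)$ is
\begin{equation}\label{eq:exp}
 \int_\Delta e^{-iS(\bt,y,\xi)}\tilde a(\bt,\xi)\,d\bt,\qquad
 \tilde a\sim a\,q(S_y)+\sum_{\beta\ne0}a_\beta\,(\partial^\beta q)(S_y),
\end{equation}
where $a_\beta$ has order $|\beta|/2$ and is supported in $\supp a$.

Cut $\Delta$ by a grid of mesh $\delta$. For $\bt$ in a doubled grid
cube, the functions $\delta^{|\beta|}\partial_\bt^\beta\tilde a$ are
$(\lambda,\delta)$-multipliers supported in $\{\omega\in\Omega\}$,
where $\Omega$ is a fixed cube of side $C\delta$. Multiply $\tilde a$
by a cutoff to the doubled cube and use the identity
\begin{equation}\label{eq:ftc}
 F(\bt)=\int_{s_1\le t_1,\dots,s_l\le t_l}
 \partial_1\cdots\partial_lF(\bar s)\,d\bar s,
\end{equation}
valid for compactly supported $F$. The contribution of the grid cube
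becomes an average of functions $K$ with
\[
 \widehat K=bm,\qquad m(\xi)=\int_{\Delta'}e^{-iS(\bt,y,\xi)}\,d\bt .
\]
Here $\Delta'$ is a cell in the grid cube, and $b$ is a
$(\lambda,\delta)$-multiplier supported in $\{\omega\in\Omega\}$. In
the critical case, put $\gamma=1$ for the $O(1)$ cubes within a large
multiple of $\delta$ from $\theta^-(y,e)$. In all other situations put
$\gamma=\delta^l$. There are $O(\delta^{-l})$ cubes, so it is enough to
show
\begin{equation}\label{eq:K}
 \|K\|_{L^1}\lesssim\gamma\lambda^{(n-1)/2-\sigma}\delta^{n-1}.
\end{equation}

\emph{Step 2: the mean square of $m$.} We claim that for
$\lambda^{1/2}\le r\le\lambda^2$
\begin{equation}\label{eq:ms}
 \int_r^{2r}\!\!\int_\Omega|m(\tau\omega,\tau)|^2\,d\omega\,
 \frac{d\tau}\tau\lesssim\gamma^2r^{-2\sigma}\delta^{n-1}.
\end{equation}
Let $Q'_{\Delta'}$ be given by \eqref{eq:fio} with a fixed amplitude
equal to one on a conic neighbourhood of $\supp a$, for large $\xi$.
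It has the form \eqref{eq:Q} because $\cU(\bt)$ is elliptic. Let $q_r$
be an $(r,\delta)$-multiplier with direction $e$, equal to one near all
values of $S_y$ that occur in \eqref{eq:ms}, and put
$f=\check q_r(\cdot-y)$. By \eqref{eq:exp}, on the domain of
integration $m=\widehat{Q'_{\Delta'}f}$ up to a negligible error.

We have $\|f\|^2\lesssim r^n\delta^{n-1}$. Also $f=\Op(c)f$ up to a
negligible error, where the frequency parameter is $r$ and
$c\in S(\delta)$ is supported within $O(\delta)$ of the ray through
$(y,e)$. Since $r^{-\kappa}\le\delta^l\le\delta$, Proposition
\ref{pr:l2} gives
$\|Q'_{\Delta'}f\|^2\lesssim\gamma^2r^{n-2\sigma}\delta^{n-1}$. Now
\eqref{eq:ms} follows from Plancherel's theorem.

\emph{Step 3: from $L^2$ to $L^1$.} Integration by parts in $\xi$ shows
that $K$ is negligible in $L^1$ outside a ball of radius $O(\delta)$
around the values of $S_\xi$. Write $K=\check b*K_1$, where
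$\widehat K_1=1_\Omega(\omega)\phi(\tau/\lambda)m$ and
$\phi\in C_0^\infty(0,\infty)$ equals one on a large interval. By
\eqref{eq:plate} it suffices to bound the $L^1$ norm of $K_1(x',x_n)$
over $G\times\R$, where $G\subset\R^{n-1}$ is a ball of radius
$O(\delta)$. We have
\begin{gather*}
 K_1(x)=(2\pi)^{-n}\int e^{i\tau x_n}\tau^{n-1}\phi(\tau/\lambda)
 J(x',\tau)\,d\tau,\\
 J(x',\tau)=\int_{\Delta'\times\Omega}
 e^{-i\tau(S(\bt,y,\omega,1)-x'\cdot\omega)}\,d\bt\,d\omega
 =\int_\Omega e^{i\tau x'\cdot\omega}m(\tau\omega,\tau)\,d\omega .
\end{gather*}
The polytope $\Delta'\times\Omega$ has diameter $O(\delta)$. On it, $S$
agrees with a Taylor polynomial of bounded degree up to any prescribed
negative power of $\lambda$. Hence Lemma \ref{l:poly} below gives, for
any fixed $k$,
\[
 \|K_1(x',\cdot)\|_{L^1(\R)}\lesssim\lambda^{n-1}\int_0^\infty
 |J(x',\lambda s)|\min(s,1/s)^k\,ds+\lambda^{-k}.
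\]
For large $k$ we may discard the last term and the range
$s\notin[\lambda^{-1/2},\lambda]$. The Cauchy--Schwarz inequality and
Plancherel's theorem in $x'$ give
\[
 \int_G|J(x',\tau)|\,dx'\lesssim(\delta/\tau)^{(n-1)/2}
 \Big(\int_\Omega|m(\tau\omega,\tau)|^2\,d\omega\Big)^{1/2}.
\]
Applying \eqref{eq:ms} on each dyadic interval in $s$ and summing, we
obtain \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the analytic family $Q_\Delta\jp D^{\sigma-z(n-1)/2}$. It is
bounded on $L^2$ for $\Re z=0$. By the interpolation theorem of
Fefferman and Stein \cite{FS}, it suffices to bound it from the real
Hardy space to $L^1$ for $\Re z=1$, with polynomial growth in $z$.

Let $f$ be an atom: it is supported in a ball of radius $r$, has mean
zero, and $\|f\|\le r^{-n/2}$. The low frequency part of the operator
is bounded on $L^1$. For the rest use a partition of unity into
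$(\lambda,\delta)$-multipliers $q_{\lambda,\nu}$ with bounded overlap.
Here $\lambda\ge1$ is dyadic, $\delta=\lambda^{-\kappa/(2l)}$, and
$\nu$ takes $O(\delta^{1-n})$ values. Apply Lemma \ref{l:l1} to
slightly wider multipliers which absorb the power of $\jp\xi$. It
remains to show that
\[
 \sum_\lambda\Theta_\lambda\lesssim1,\qquad\text{where }
 \Theta_\lambda=\delta^{n-1}\sum_\nu\|q_{\lambda,\nu}(D)f\|_{L^1}.
\]
If $\lambda r\le1$, cancellation gives
$\Theta_\lambda\lesssim\lambda r$. If $\lambda r>1$, put
$\eta=\delta+(\lambda r)^{-1}$ and $R=\eta^{-1/(2n)}$. By
\eqref{eq:plate}, $q_{\lambda,\nu}(D)f$ has $L^1$ norm $O(1/R)$ outside
a box of volume $C(Rr)^n(\eta/\delta)^{n-1}$. Orthogonality gives
$\sum_\nu\|q_{\lambda,\nu}(D)f\|\lesssim\delta^{(1-n)/2}r^{-n/2}$.
Therefore
\[
 \Theta_\lambda\lesssim R^{-1}+R^{n/2}\eta^{(n-1)/2}
 \lesssim\eta^{1/(2n)}.
\]
Both bounds are summable uniformly in $r$.
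\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rem}]
The operator $R_N=U-\sum_{k<N}U_k$ solves $iR_N'=PR_N+BU_{N-1}$,
$R_N(0)=0$. By the energy estimate and Theorem \ref{th:main} with
$p=2$, it gains any given number of derivatives in the $L^2$ scale once
$N$ is large. By Sobolev embedding it then maps $L^p_{s+\alpha}$ to
$L^p_{s+\sigma}$. Theorem \ref{th:main} applies to each $U_k$ with
$l\le k<N$.
\end{proof}

\section{Estimates for the Picard series in $L^2$}\label{sec:l2}

In this section we prove Proposition \ref{pr:l2}. We first state an
abstract estimate, whose proof is given in Section \ref{sec:aux}.

On $L^2(\R\times X)$ consider $P_j=c_jD_t+A_j(t)$, $j=1,2$, and
$B=B(t)$. Here $c_j>0$, and $A_j(t)=A_j(t)^*$ and $B(t)$ are families
of operators on $L^2(X)$, bounded together with all their
$t$-derivatives. For words $I$ in the letters $1,2$ define
$P_{jI}=i[P_j,P_I]$. For $\delta\in(0,1]^2$ put
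$\delta^I=\prod_k\delta_{I_k}$, $[\delta]=\delta_1\delta_2$ and
\[
 \|u\|_{j,\delta_j}^2=\delta_j^{-1}\|u\|^2+\delta_j\|P_ju\|^2 .
\]
Let $\cN(\delta)$ be the best constant in
$|(Bu,v)|\le\cN(\delta)\|u\|_{1,\delta_1}\|v\|_{2,\delta_2}$, and let
$\cN_B=\sup_\delta\cN(\delta)$. Trivially
$\cN(\delta)\le[\delta]^{1/2}\|B\|$.

\begin{prop}\label{pr:abs}
Let $\Lambda,d\ge1$. Suppose that $\|B\|\le C$, that
$\|[P_I,B]\|\le C_I$ for all $I$, and that $\|P_I\|\le C_I\Lambda$ for
$|I|>M$. Suppose also that for all $\delta\in(0,1]^2$
\begin{equation}\label{eq:ell}
 \Lambda[\delta]^d\|Bu\|\le C\Big(\sum_{|I|\le M+1}\delta^I\|BP_Iu\|
 +\|u\|\Big).
\end{equation}
Then $\cN_B\lesssim\Lambda^{\eps-1/(2d)}$ for every $\eps>0$, with a
constant depending only on $\eps,M,d,C$ and the $C_I$.
\end{prop}

We return to Proposition \ref{pr:l2} and put $\mu=\lambda^{1/(M+1)}$.
By \eqref{eq:ftc} and the uniformity in $\Delta$, we may assume that
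$C$ does not depend on $\bt$, and absorb it into $\Op(c)$. With
negligible errors we make two more changes. First, we replace $A_j^0$
by the bounded operator $\Op(\psi)A_j^0\Op(\psi)$, where $\psi$ is real
and equals one on a large annulus, and we put $P_j=D_t+A_j^0$. Second,
we insert cutoffs $B_k=\Op(b_k)$ to small conic neighbourhoods of the
vertices. So we have to estimate
\begin{equation}\label{eq:chain}
 \int_\Delta E_l(t_{l+1},t_l)B_l(t_l)\cdots E_1(t_2,t_1)B_1(t_1)
 E_0(t_1,t_0)\Op(c)\,d\bt .
\end{equation}
When one vertex is considered, we drop the index $k$ and label the
incoming and outgoing roots by $1$ and $2$. Its orders are those at
$(\bt^0,\rho^0)$.

\begin{lemma}\label{l:vertex}
There is $c_0>0$ such that the following holds for $B=\Op(b)$, with $b$
supported in a small conic neighbourhood of the vertex.

{\rm(a)} If $b\in S(1)$, then $\cN_B\lesssim\mu^{\eps-1}$ for all
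$\eps>0$. If moreover $M\ge2$ and one order is less than $M$, then
$\cN_B\lesssim\mu^{-1-c_0}$.

{\rm(b)} Let both orders equal $M\ge2$, and let $b\in S(\ell)$ with
$1/\mu\le\ell\le1$. Assume that $|g^-|+|g^+|\lesssim\ell$ on $\supp b$.
If $\ell>2/\mu$, assume also that one of $|g^\pm|$ is $\gtrsim\ell$ on
$\supp b$. Then $\cN_B\lesssim\mu^{-1}(\mu\ell)^{-c_0}$.
\end{lemma}

\begin{proof}
In (a) put $\ell=1$. We apply Proposition \ref{pr:abs} to
$\ell P_1,\ell P_2$ with $\Lambda=\lambda\ell^{M+1}=(\mu\ell)^{M+1}$.
For $|I|\ge2$ the operator $P_I/\lambda$ has a symbol in $S(1)$, and
$[P_I,B]=O(1/\ell)$ for all $I$. This gives the required upper bounds.

Up to sign, the words $1^\nu2$ and $2^\nu1$ give the principal symbols
$H_1^\nu w$ and $H_2^\nu w$. If the principal symbol of $P_I/\lambda$
has modulus $\gtrsim r$ on $\supp b$, where $r=1$ or $r=\ell$, division
by it gives
\[
 \lambda r\|Bu\|\lesssim\|BP_Iu\|+r\ell^{-2}\|u\|.
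\]
We multiply this by $\ell^{|I|}\delta^I$ and use
\[
 \max(\delta_1^M\delta_2,\delta_1\delta_2^M)\ge[\delta]^{(M+1)/2},\qquad
 \max(\delta_1^{M-1}\delta_2,\delta_1\delta_2^M)\ge[\delta]^{d'},
\]
where $M\ge2$ in the second inequality and
\[
 d'=1+\frac{(M-1)(M-2)}{2M-3}<\frac{M+1}2 .
\]
We obtain \eqref{eq:ell} with $d=(M+1)/2$ in the first part of (a). We
obtain it with $d=d'$ in the second part of (a), and in (b) when
$\ell>2/\mu$. If the orders are zero, we divide by the symbol of
$P_2-P_1$ instead and obtain $d=1$. This proves (a). In case (b) it
gives
\[
 \cN(\delta)\lesssim\ell\Lambda^{\eps-1/(2d')}\le
 \mu^{-1}(\mu\ell)^{-c_0}\qquad\text{for }\delta_1,\delta_2\le\ell .
\]
For $\ell\le2/\mu$ this bound is trivial.

It remains to allow $\delta_j>\ell$. Let $e\in S(\ell)$ be supported
near the vertex, where $|g^-|\lesssim\ell$. Put
$G=\pm\phi\arctan(g^-/\ell)$, with a fixed cutoff $\phi\ge0$ equal to
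one on $\supp e$. Since $H_1g^-\ne0$, for the right sign we have
$|e|^2\le C\ell H_1G+C'\ell$. As $\lambda^{-1}\ell^{-2}\le\ell$, the
sharp G\aa rding inequality gives
\[
 \|\Op(e)u\|^2\lesssim\ell\,|([P_1,\Op(G)]u,u)|+\ell\|u\|^2
 \lesssim\ell\|u\|_{1,\delta_1}^2 .
\]
We use this for $e$ and for $\ell H_1e$, and get
$\|\Op(e)u\|_{1,\ell}\lesssim\|u\|_{1,\delta_1}$ for
$\ell\le\delta_1\le1$. If $e=1$ near $\supp b$, we may replace $u$ by
$\Op(e)u$ in $(Bu,v)$ with negligible error. So $\delta_1>\ell$ reduces
to $\delta_1=\ell$. The same argument applies to $v$, with $g^+$ and
$P_2$.
\end{proof}

\begin{lemma}\label{l:iter}
Suppose that $\|B_k\|\lesssim1$ and that $\Delta$ lies in a cube of
side $L\le1$. Then for $0<\eps<1$ the operator \eqref{eq:chain} has
norm $\lesssim\prod_{k=1}^lL^\eps\cN_{B_k}^{1-\eps}$.
\end{lemma}

\begin{proof}
Measuring time in units of $L$ divides the bounds $\cN_{B_k}$ by $L$
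and the integral by $L^l$. So let $L=1$. If $u$ and $v$ are spectrally
localized to $\jp{P_{k-1}}\sim2^a$ and $\jp{P_k}\sim2^b$, then
\[
 |(B_ku,v)|\lesssim\min\big(1,2^{(a+b)/2}\cN_{B_k}\big)\|u\|\|v\|
 \le\big(2^{(a+b)/2}\cN_{B_k}\big)^{1-\eps}\|u\|\|v\|.
\]
Fix $(1-\eps)/2<\beta<1/2$ and write $H^{\pm\beta}$ for
$H^{\pm\beta}(\R;L^2(X))$. The propagator $E_j(t,0)$ conjugates $P_j$
to $D_t$. Summing in $a,b$, we see that multiplication by
$E_k(0,t)B_k(t)E_{k-1}(t,0)$ maps $H^\beta$ to $H^{-\beta}$ with norm
$\lesssim\cN_{B_k}^{1-\eps}$.

Since $\beta<1/2$, indicator functions of intervals are uniformly
bounded multipliers of $H^{\pm\beta}$. For intervals $I,I'$ of length
at most one, the map $f\mapsto1_{I'}(t)\int_{-\infty}^t1_If$ is
therefore uniformly bounded from $H^{-\beta}$ to $H^\beta$. The map
$f\mapsto1_I(t)f$ from $L^2(X)$ to $H^\beta$ and its adjoint are
bounded too. Up to bounded factors at the two ends, \eqref{eq:chain} is
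a composition of these operators.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:l2}]
Lemmas \ref{l:vertex}(a) and \ref{l:iter}, with $L=1$, give the bound
$\lambda^{-\sigma-\kappa}$ whenever $\sigma<l/(M+1)$, and also in the
non-critical case for $M\ge2$. Two cases remain, and in both
$\lambda^{-\sigma}=\mu^{-l}$.

\emph{The critical case with $M\ge2$.} Decompose each $b_k$ according
to the size of $(g_k^-,g_k^+)$. For each dyadic $\ell_k\in[1/\mu,1]$
this gives at most two pieces of the kind described in Lemma
\ref{l:vertex}(b). Fix one piece for each $k$ and put
$L=\max_k\ell_k$. Cut $\Delta$ by a grid of mesh $L$ with centres
$\bt_\nu$, and let $Q^\nu$ be the corresponding parts of
\eqref{eq:chain}. The two lemmas give, for small $\eps$,
\begin{equation}\label{eq:piece}
 \|Q^\nu\|\lesssim\mu^{-l}(\mu L)^{l\eps}
 \prod_k(\mu\ell_k)^{-c_0(1-\eps)}
 \le\mu^{-l}\prod_k(\mu\ell_k)^{-c_0/2}.
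\end{equation}
By Egorov's theorem and \eqref{eq:theta}, up to a negligible error
$Q^\nu=\Op(e_\nu^+)Q^\nu\Op(e_\nu^-)$, where $e_\nu^\pm\in S(L)$ are
real and supported in $\{|\theta^\pm-\bt_\nu|\lesssim L\}$. These
supports have bounded overlap. Thus the sums of the $e_\nu^\pm$ with
arbitrary signs are bounded in $S(L)$, and averaging over the signs
gives $\sum_\nu\|\Op(e_\nu^\pm)f\|^2\lesssim\|f\|^2$. It follows that
$\sum_\nu Q^\nu$ obeys the bound \eqref{eq:piece} as well. Summation
over $\ell_1,\dots,\ell_l$ gives $O(\mu^{-l})$.

If $\dist(\Delta,\theta^-(\supp c))\ge\lambda^{-\kappa}$, then by
\eqref{eq:theta} only the terms with $L\gtrsim\lambda^{-\kappa}$
matter. Their sum is $O(\mu^{-l}(\mu\lambda^{-\kappa})^{-c_0/4})$,
which is $O(\mu^{-l}\lambda^{-\kappa})$ for small $\kappa$.

\emph{The case $M=l=1$.} Now $\mu=\lambda^{1/2}$ and $\Delta$ is an
interval. We must bound $\int_\Delta(Bu,v)\,dt$, where $P_1u=P_2v=0$,
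$\|u(t)\|=\|v(t)\|=1$, and scalar products are taken in $L^2(X)$. Put
$W=P_2-P_1$. For any family $G(t)$,
\begin{equation}\label{eq:parts}
 \tfrac d{dt}(Gu,v)=\big((i[P_1,G]+iWG)u,v\big).
\end{equation}
In the two situations where the improved bound is claimed, we can take
$b\in S(\lambda^{-\kappa})$ supported in
$\{|w|\gtrsim\lambda^{-\kappa}\}$. Then \eqref{eq:parts} with
$G=\lambda^{-1}\Op(b/w)$ bounds the integral by
$C\lambda^{2\kappa-1}\le C\lambda^{-1/2-\kappa}$.

Otherwise $H_1w=H_2w\ne0$ near the vertex. Put
\[
 Y=W/\mu,\qquad K=(1+Y^2)^{-1/2},\qquad
 V=i[P_1,W]/\lambda=i[P_2,W]/\lambda.
\]
The commutators of $Y$ with $V$ and with $B$ are $O(1/\mu)$. Let $F(y)$
be $\arctan y$, $y/(1+y^2)$ or $(1+y^2)^{-1/2}$. Fourier inversion for
$F'$ shows that $F(Y)$ commutes with $V$ and $B$ up to $O(1/\mu)$, and
that $i[P_j,F(Y)]=\mu F'(Y)V+O(1)$. Hence
\[
 \tfrac d{dt}(\arctan(Y)Bu,Bu)=\mu(VBKu,BKu)+O(1).
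\]
The symbol of $V$ has a definite sign near $\supp b$, so
$\int_\Delta\|BKu\|^2dt\lesssim1/\mu$. In the same way
$\int_\Delta\|\tilde BKv\|^2dt\lesssim1/\mu$ for a slightly larger
cutoff $\tilde B$. For $G=YK^2B$ the right hand side of
\eqref{eq:parts} is
$\mu\big((i-iK^2+K^2(2K^2-1)V)Bu,v\big)+O(1)$. Therefore
\[
 \Big|\int_\Delta(Bu,v)\,dt\Big|\lesssim\mu^{-1}
 +\int_\Delta\|BKu\|\|\tilde BKv\|\,dt\lesssim\mu^{-1}.\qedhere
\]
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We begin with the lemma on polynomial phases used in Section 3. It is a
variant of the stationary set method of \cite{BGZZ}.

\begin{lemma}\label{l:poly}
Let $\Theta\subset\R^d$ be a bounded set defined by at most $N$ linear
inequalities, and let $\varphi$ be a real polynomial of degree at most
$N$. Put $J(s)=\int_\Theta e^{-is\varphi(z)}dz$. For
$\phi\in C_0^\infty(0,\infty)$ and integers $k\ge2$,
\[
 \|\mathcal F^{-1}(\phi J)\|_{L^1(\R)}\le
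 C(d,N,k,\phi)\int_0^\infty|J(s)|\min(s,1/s)^k\,ds .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the $k$-th derivative of the $(2k+2)$-fold convolution
power of the indicator function of a short interval. It is a compactly
supported, piecewise polynomial $C^1$ function. Moreover,
$\hat\psi\ne0$ on $\supp\phi$, and
$|\hat\psi(s)|\lesssim\min(|s|,1/|s|)^k$. Put
$F(x)=\int_\Theta\psi(x-\varphi(z))\,dz$, so that $\hat F=\hat\psi J$.

A convergent parametric integral of a semialgebraic function is a
polynomial in globally subanalytic functions of the parameters and
their logarithms (\cite{CLR}, \cite[Theorem 1.3]{CM}). So $F$, as a
function of $x$ and of the coefficients defining $\varphi$ and
$\Theta$, is definable in the structure $\R_{\rm an,exp}$. This
structure is o-minimal \cite{DMM}. Hence the number of intervals of
monotonicity of $F$ is bounded independently of the coefficients, and
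\[
 \|F'\|_{L^1}\lesssim\|F\|_{L^\infty}\lesssim\|\hat\psi J\|_{L^1}.
\]
Finally, $|J(-s)|=|J(s)|$, and $\phi J$ is the product of
$\widehat{F'}$ and the fixed test function $\phi/(is\hat\psi)$.
\end{proof}

The rest of the section proves Proposition \ref{pr:abs}. The ratios of
the operators $P_I$ almost commute, and we will treat them as
coordinates on a projective space.

Fix $N$. Let $\PP$ be the real projective space with homogeneous
coordinates $y_0$ and $y_I$, $1\le|I|\le N$. The rules $\cV_jy_0=0$ and
$\cV_jy_I=y_{jI}$, with $y_{jI}=0$ for $|I|=N$, define linear vector
fields, and hence vector fields $\cV_1,\cV_2$ on $\PP$. Let
$\Sigma=\{y_1=y_2=0\}$, and let $o$ be the point at which only $y_0$ is
non-zero. We say that a real $b\in C^\infty(\PP)$ \emph{costs at most
$K$ along $\cV_j$ at scale $\eta\in(0,1]$} if there is a real smooth
$G$ such that
\begin{equation}\label{eq:cost}
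 b^2\le K,\qquad|G|\le K,\qquad
 \eta^{-1}b^2+\eta(\cV_jb)^2\le\cV_jG+K .
\end{equation}

\begin{lemma}\label{l:cover}
Let $F\subset\Sigma\setminus\{o\}$ be compact and semialgebraic, and
let $\eps,\eps'>0$. There are finitely many functions
$b_{1,\nu},b_{2,\nu}$, pairs $\eta_\nu\in(0,1]^2$ and numbers
$K_\nu>0$ such that $b_{j,\nu}$ costs at most $K_\nu$ along $\cV_j$ at
scale $\eta_{\nu,j}$, and
\[
 \sum_\nu b_{1,\nu}b_{2,\nu}=1\ \text{ near }F,\qquad
 \sum_\nu K_\nu[\eta_\nu]^\eps<\eps' .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim F$, starting from the empty set. By
semialgebraic stratification there is a compact semialgebraic
$F'\subset F$ of smaller dimension with the following property. Near
each point of $F\setminus F'$ the set $F$ is a smooth manifold, and
each $\cV_j$ is either everywhere or nowhere tangent to it. The two
fields cannot both be tangent. Otherwise, differentiating $y_1=y_2=0$
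along them on the cone over this manifold, we would find that all $y_I$
vanish there.

Apply the induction hypothesis to $F'$ with $\eps'/2$. The resulting
function $1-\sum b_{1,\nu}b_{2,\nu}$ vanishes near $F'$. Near $F$ it is
therefore a finite sum of smooth functions $\phi$, each supported in a
small chart in which $F=\{v=0\}$ for a group of coordinates $v$. We may
assume that if $\cV_j$ is not tangent, then $\cV_jv_i\ne0$ throughout
the chart for some $i$. For each $\phi$ add the pair
\[
 b_1=\phi\,\chi(v/r),\qquad b_2=\tilde\phi\,\chi(v/r),
\]
where $\chi$ and $\tilde\phi$ are cutoffs equal to one near $0$ and on
$\supp\phi$, respectively. Then $b_1b_2=\phi$ near $F$.

If $\cV_j$ is tangent, then $\cV_jv=O(|v|)$, so $\cV_jb_j=O(1)$. We
take $\eta_j=1$ and $G=0$. If $\cV_j$ is not tangent, we take
$\eta_j=r$ and $G=\pm C\phi'\arctan(v_i/r)$, where $\phi'\ge0$ is a
cutoff in the chart equal to one on $\supp\tilde\phi$. In both cases
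\eqref{eq:cost} holds with $K$ independent of $r$. Since $[\eta]\le r$,
it remains to take $r$ small.
\end{proof}

In the next lemma indices run over $0$ and the words of length at most
$N$. We put $z_{IJ}=y_Iy_J/|y|^2\in C^\infty(\PP)$.

\begin{lemma}\label{l:quant}
Let $P_1,P_2,B$ be as at the beginning of Section \ref{sec:l2}. Suppose
that $B$, the commutators $[P_I,B]$ with $|I|\le N$, and the $P_I$ with
$N<|I|\le2N$ are $O(1)$. For $0<h\le1$ put $Y_0=1$, $Y_I=hP_I$ and
$R=(\sum Y_I^2)^{-1}$. There is a linear map $b\mapsto b^Y$, from real
smooth functions on $\PP$ to self-adjoint operators of norm $O(1)$,
such that modulo $O(h)$
\begin{gather*}
 1^Y=1,\qquad z_{IJ}^Y=Y_IRY_J,\qquad b^Yc^Y=(bc)^Y,\\
 i[P_j,b^Y]=(\cV_jb)^Y,\qquad[B,b^Y]=0 .
\end{gather*}
As $h\to0$, we have $\|b^Y\|\le\sup|b|+o(1)$, and $b^Y\ge-o(1)$ if
$b\ge0$. The bounds depend only on $N$, the functions involved and the
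constants in the hypotheses.
\end{lemma}

\begin{proof}
The operator $\sum Y_I^2\ge1$ is an elliptic ordinary differential
operator in $t$ with bounded operator coefficients. So the computations
below are valid on $H^\infty(\R;L^2(X))$. Put $\Pi_{IJ}=Y_IRY_J$. Then
$\|\Pi_{IJ}\|\le1$, $\Pi_{IJ}^*=\Pi_{JI}$ and
$\sum_K\Pi_{IK}\Pi_{KJ}=\Pi_{IJ}$. If a dot denotes the commutator with
a fixed operator, then
\begin{equation}\label{eq:der}
 \dot\Pi_{IJ}=\dot Y_IRY_J+Y_IR\dot Y_J
 -\sum_K\big(Y_IR\dot Y_K\Pi_{KJ}+\Pi_{IK}\dot Y_KRY_J\big).
\end{equation}
By the Jacobi identity, $i[P_L,Y_K]$ is a fixed linear combination of
the $Y_I$ if $|L|+|K|\le N$, and is $O(h)$ otherwise. By
\eqref{eq:der}, $i[P_L,\Pi_{IJ}]$ is then a fixed polynomial in the
entries of $\Pi$, plus $O(h)$. In particular $[Y_L,\Pi_{IJ}]=O(h)$.
Using \eqref{eq:der} again, we see that the entries of $\Pi$ commute
with each other and with $B$ modulo $O(h)$.

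Next, $\Pi_{IJ}=Y_I\Pi_{0J}=RY_JY_I+O(h)$ and $R[Y_I,Y_J]=O(h)$. Thus
$\Pi_{IJ}=\Pi_{JI}+O(h)$ and $\sum\Pi_{II}=1+O(h)$. So the self-adjoint
operators $Z_{IJ}=(\Pi_{IJ}+\Pi_{JI})/2$ satisfy, modulo $O(h)$, the
equations
\begin{equation}\label{eq:proj}
 z^2-z=0,\qquad\operatorname{tr}z-1=0,
\end{equation}
which define $\PP$ in the space of real symmetric matrices.

For test functions $f$ on that space use the Weyl calculus \cite{And},
$f(Z)=\int\hat f(\zeta)e^{i\zeta\cdot Z}d\zeta$, with normalized
measure. By the Paley--Wiener theorem, $f\mapsto f(Z)$ is a
distribution supported in a fixed ball. It therefore extends to all
smooth $f$, and it sends $1$ to $1$ and $z_{IJ}$ to $Z_{IJ}$. Duhamel's
formula gives
\begin{gather*}
 e^{i\zeta\cdot Z}e^{i\zeta'\cdot Z}=e^{i(\zeta+\zeta')\cdot Z}
 +O(h|\zeta||\zeta'|),\qquad[B,e^{i\zeta\cdot Z}]=O(h|\zeta|),\\
 [P_j,e^{i\zeta\cdot Z}]=i\zeta\cdot[P_j,Z]\,e^{i\zeta\cdot Z}
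 +O(h|\zeta|^2).
\end{gather*}
Modulo $O(h)$, the calculus is therefore multiplicative, commutes with
$B$ and obeys the chain rule. The polynomial which expresses
$i[P_j,Z_{IJ}]$ equals $\cV_jz_{IJ}$ on $\PP$, because \eqref{eq:der}
holds for derivations of commuting variables too.

The differentials of the left hand sides in \eqref{eq:proj} span the
conormal space of $\PP$; by orthogonal invariance it suffices to check
this at $\diag(1,0,\dots,0)$. A function $f$ vanishing on $\PP$ is thus
a smooth combination of these expressions, and $f(Z)=O(h)$. We define
$b^Y$ by applying the calculus to a fixed linear extension of $b$. For
the last assertions, write $b+\eps$ and $\sup b^2-b^2+\eps$ as squares
of smooth functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:abs}]
Let $\eps<1/2$ and $N\ge\max(M+1,1/\eps)$. Assume first that
$\delta_1,\delta_2\le\Lambda^{-\eps}$. Then $\delta_1P_1$,
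$\delta_2P_2$ and $B$ satisfy the hypotheses of Lemma \ref{l:quant}
uniformly. Put $h=\Lambda^{-1}[\delta]^{-d}$, and suppose for the
moment that $h$ is small. Now $Y_I=h\delta^IP_I$, and \eqref{eq:ell}
gives
\begin{equation}\label{eq:ell2}
 \|Bu\|\le C\sum_{I\ne0}\|BY_Iu\|+Ch\|u\|.
\end{equation}

Let $O=\{|y_I|<r|y_0|\text{ for all }I\ne0\}$. We claim that if $r$ is
small in terms of $C$ and $N$, then $Bb_0^Y=O(h)$ for every
$b_0\in C_0^\infty(O)$. Choose smooth $e_I$ with $|e_I|\le r$ and
$e_I=y_I/y_0$ on $\supp b_0$. The operator $F=R\,(b_0/z_{00})^Y$
satisfies $F=b_0^Y+O(h)$ and $Y_IF=b_0^Ye_I^Y+O(h)$. Applying
\eqref{eq:ell2} to $Fu$, we get
$\|Bb_0^Y\|\le C'r\|Bb_0^Y\|+O(h)$, where $C'$ depends only on $C$ and
$N$. This proves the claim.

Apply Lemma \ref{l:cover} to $\Sigma\setminus O$ with $\eps'=1/10$.
Then
\[
 1=\sum_\nu b_{1,\nu}b_{2,\nu}+b_0+e\,(z_{11}+z_{22})
\]
with $b_0\in C_0^\infty(O)$ and $e$ smooth. None of these functions
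depends on $\delta$ or $\Lambda$. Since
$\|Y_jRY_ju\|\le h\|\delta_jP_ju\|$, Lemma \ref{l:quant} gives
\[
 |(Bu,v)|\le\sum_\nu|(Bb_{1,\nu}^Yu,b_{2,\nu}^Yv)|
 +Ch[\delta]^{1/2}\|u\|_{1,\delta_1}\|v\|_{2,\delta_2}.
\]
Let $b$ satisfy \eqref{eq:cost} and write $P=\delta_jP_j$. By the same
lemma,
\begin{align*}
 \eta^{-1}\|b^Yu\|^2+\eta\|Pb^Yu\|^2
 &\le\eta^{-1}\|b^Yu\|^2+2\eta\|[P,b^Y]u\|^2+2\|b^YPu\|^2\\
 &\le2(i[P,G^Y]u,u)+(2K+o(1))(\|u\|^2+\|Pu\|^2)\\
 &\le5K(\|u\|^2+\|Pu\|^2).
\end{align*}
That is, $\|b^Yu\|_{j,\eta\delta_j}^2\le5K\|u\|_{j,\delta_j}^2$.
Multiplying pairs componentwise, we conclude that
\[
 \cN(\delta)\le C[\delta]^{1/2}\min\big(1,\Lambda^{-1}[\delta]^{-d}\big)
 +5\sum_\nu K_\nu\,\cN(\eta_\nu\delta).
\]
If $h$ is not small, this follows from the trivial bound.

Let $\cN^*$ be the supremum of $[\delta]^{-\eps}\cN(\delta)$ over
$\delta_1,\delta_2\le\Lambda^{-\eps}$. It is finite by the trivial
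bound, and the last inequality gives
\[
 \cN^*\le C\Lambda^{-(1/2-\eps)/d}+\tfrac12\cN^* .
\]
For arbitrary $\delta\in(0,1]^2$ we have
$\cN(\delta)\le\Lambda^\eps\cN(\Lambda^{-\eps}\delta)\le
\Lambda^\eps\cN^*$. Hence $\cN_B\lesssim\Lambda^{2\eps-1/(2d)}$.
\end{proof}

\section{Sharpness}

In this section we prove Theorem \ref{th:sharp}. Let
$X=(\R/2\pi\mathbb Z)^n$, and let $\Gamma_1\Subset\Gamma_2$ be narrow
cones about the basis vector $e_n$. Choose positive symbols $a(\xi)$
and $q(\xi)$ of degree one, equal to $\xi_1+\xi_n$ and to $\xi_n$ on
$\Gamma_2$. Choose $\chi(\xi)\ge0$ of degree zero, equal to $0$ on
$\Gamma_1$ and to $2$ outside $\Gamma_2$. With $N=10l$ and a small
$\eps>0$, put
\[
 w=\eps q(\xi)\big(\sin^M(Nx_1)+\chi(\xi)\big),\qquad
 \Phi(x_1)=\eps\int_0^{x_1}\sin^M(Ns)\,ds .
\]
The system has components $0,\dots,l$. The even components have the
root $a$ and the odd ones the root $a+w$, both quantized
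self-adjointly. The non-zero entries of $B$ are
\[
 B_{k,k-1}=B_{k-1,k}^*=\chi_k(x_1)b(D),\qquad1\le k\le l .
\]
Here $b$ is a conic cutoff supported in $\Gamma_1$ and equal to one
near the direction $e_n$. The cutoff $\chi_k$ equals one near $c_k$ and
is supported within $1/N$ of it. We take $c_k=k\pi/N$, except that
$c_1=c_2=0$ when $M=1<l$.

The zeros of $w$ lie in $\Gamma_2$. There the flow of $a$ fixes $\xi$
and moves $x_1$ with unit speed. Along this flow $w$ vanishes to order
at most $M$ in $\Gamma_1$, and at most $\max(M,2)$ everywhere. By
compactness the same holds along the flow of $a+w$ if $\eps$ is small.
This gives the statements on Condition C.

Let $f_\lambda$ have Fourier coefficients $\phi(\xi/\lambda)$, where
$\phi\ne0$ is a test function supported close to $e_n$. It concentrates
at $x=0$. For small $\eps$, the broken trajectories which matter stay
in the cone where $b=1$. There the even propagator is the translation
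by $t(e_1+e_n)$, and the odd one is its conjugate by
$e^{i\Phi(x_1)D_n}$. Up to a negligible error, the entry $(l,0)$ of
$Q_l(1)$ therefore acts on $f_\lambda$ as $(-i)^lJ(x_1,D_n)$, followed
by $e^{-i\Phi(x_1)D_n}$ if $l$ is odd, where
\[
 J(x_1,\tau)=\int_{x_1<s_1<\dots<s_l<x_1+1}\ \prod_{k=1}^l
 \chi_k(s_k)e^{i(-1)^{k-1}\tau\Phi(s_k)}\,ds .
\]
Only $|x_1|\le\tau^{-3/4}$ matters, and there $\tau\Phi(x_1)\to0$ as
$\tau\to\infty$. We claim that, uniformly for these $x_1$,
\[
 J=e^{i\gamma\tau}\varpi(\tau)(c+o(1)),\qquad
 \varpi(\tau)=\begin{cases}\tau^{-l/2}\log\tau,&M=1<l,\\
 \tau^{-l/(M+1)},&\text{otherwise,}\end{cases}
\]
with $\gamma\in\R$ and $c\ne0$.

In the second case the supports of the $\chi_k$ are disjoint and
ordered, so $J$ is a product of $l$ simple integrals. Each has one
stationary point, of order $M$, and its leading coefficient is not zero
because $\int_\R e^{\pm is^{M+1}}ds\ne0$. In the first case the same
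applies to $s_3,\dots,s_l$. The integral over $s_2>s_1$ is
$O(\tau^{-1/2})$, and for $s_1>0$ integration by parts shows that it
equals
\[
 \frac{\chi_2(s_1)e^{-i\tau\Phi(s_1)}}{i\tau\Phi'(s_1)}
 +O(\tau^{-2}s_1^{-3}).
\]
Splitting at $s_1=\tau^{-1/2}$, we find that the integral over
$s_1,s_2$ is $(2i\tau\Phi''(0))^{-1}\log\tau+O(1/\tau)$. This proves
the claim.

Let $V$ be the entry $(l,0)$ of $U_l(1)$, and let $g_\lambda$ be the
translate of $f_\lambda$ centred at $x^*=e_1+(1-\gamma)e_n\ne0$. The
claim gives $|(Vf_\lambda,g_\lambda)|\gtrsim\varpi(\lambda)\lambda^n$.

Finally we conjugate the system by the unitary operator
$F=\exp(i\eps\psi|D|\psi)$, where $\psi(x)$ is a real cutoff. This
preserves ellipticity, self-adjointness and Condition C. If $p\ge2$,
let $\psi=1$ near $0$ and $\psi=0$ near $x^*$. If $p<2$, exchange the
two points. Put $r=\max(p,p')$.

Up to negligible errors, $F$ leaves one of $f_\lambda,g_\lambda$
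unchanged, with $L^{r'}$ norm $O(\lambda^{n/r})$. On the other it acts
as $e^{i\eps|D|}$. The result is $O(\lambda^{n/2})$ in $L^2$ and, by
stationary phase, $O(\lambda^{(n+1)/2})$ in $L^\infty$. So it is
$O(\lambda^{(n+1)/2-1/r})$ in $L^r$, and
\[
 \|Ff_\lambda\|_{L^p}\|Fg_\lambda\|_{L^{p'}}\lesssim\lambda^{n-\alpha}.
\]
Both functions have frequencies of size $\lambda$. If $FVF^{-1}$ is
bounded from $L^p_{s+\alpha}$ to $L^p_{s+\sigma}$, then
\[
 \varpi(\lambda)\lambda^n\lesssim
 |(FVF^{-1}Ff_\lambda,Fg_\lambda)|\lesssim\lambda^{n-\sigma}.
\]
Thus $\varpi(\lambda)\lesssim\lambda^{-\sigma}$, which means that
$\sigma$ is admissible. \qed

\end{document}
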